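\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\RR}{\boldsymbol{\varrho}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\title[Nonexistence of sticky particle dynamics]
{Nonexistence of sticky particle dynamics with forces in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
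We study pressureless gas dynamics in $\R^3$ under a smooth external potential.
For every potential satisfying an explicit open condition at one point, we
construct compactly supported initial data, with smooth velocity and with mass
smoothly distributed along a curve, for which there is no global entropy solution.
The condition holds for a generic confining potential. The one-dimensional
existence theory for sticky particles with forces therefore has no extension to
physical space. For these data, no sequence of sticky particle systems
converges to a weak solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:I}

A gas without pressure that moves in a force field $f=-\nabla V$ is described by a
probability measure $\varrho_t$ and a velocity field $v(t,\cdot)$ such that
\begin{equation}\label{E:SYS}
 \left.\begin{aligned}
  \partial_t\varrho+\nabla\cdot(\varrho v)&=0\\
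  \partial_t(\varrho v)+\nabla\cdot(\varrho v\otimes v)&=\varrho f
 \end{aligned}\right\}\quad\text{in }[0,T)\times\R^d,
\end{equation}
with initial data $(\bar\varrho,\bar v)$. Points of $\R^d$ are denoted by $X$.
Throughout the paper we assume
\begin{equation}\label{E:V}
 V\in C^\infty(\R^d),\qquad |\nabla V(X)|\le C(1+|X|).
\end{equation}
The model goes back to Zeldovich's work on structure formation \cite{Z}.

For $d=1$, Brenier, Gangbo, Savar\'e and Westdickenberg \cite{BGSW} proved that
\eqref{E:SYS} has a global solution for all measure data with finite second moment
and finite kinetic energy. Their result also covers interaction potentials and the
Poisson force, and their solutions are limits of finite systems of sticky
particles. The system is meant to describe matter in three dimensions, so the basic
question is whether some such theory exists in $\R^3$, even one without uniqueness
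or stability. We show that the answer is negative, already for the simplest forces
treated in \cite{BGSW}, namely external potentials.

\subsection{Sticky particles and entropy solutions}

In a sticky particle system, finitely many point masses obey Newton's law between
collisions, and colliding masses merge with conservation of momentum. A collision
replaces velocities by their average. By Jensen's inequality, these systems are
solutions in the following sense; cf.\ \cite{Bo}.

\begin{definition}[Entropy solutions]\label{D:ENT}
A Borel family of probability measures $\varrho_t$ and a Borel field $v$, with
$\operatorname*{ess\,sup}_{t<T}\int(|X|^2+|v|^2)\dd\varrho_t<\infty$, form an
\emph{entropy solution} on $[0,T)$ if
\begin{multline}\label{E:ENT}
 \int_0^T\!\!\int\Big(S(v)\,(\partial_t\varphi+v\cdot\nabla\varphi)
   +\varphi\,\nabla S(v)\cdot f\Big)\dd\varrho_t\dd t\\
 +\int\varphi(0,\cdot)S(\bar v)\dd\bar\varrho\ge0
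\end{multline}
for all convex, globally Lipschitz $S\in C^1(\R^d)$ and all nonnegative
$\varphi\in C^1_c([0,T)\times\R^d)$.
\end{definition}

Affine functions $S$ give back \eqref{E:SYS}. The definition asks much less than
stickiness. Colliding particles may cross or exchange only part of their momentum,
and \eqref{E:ENT} does not imply uniqueness even for $d=1$ \cite{BJ}.

On the line, existence without forces was proved in \cite{ERS,BG}, and the
description by monotone transport maps that underlies \cite{BGSW} was developed in
\cite{NS}. See \cite{HK,LT} for recent work on uniqueness and on nonlocal
interactions.

For $d\ge2$, the closest earlier result is due to Bressan and Nguyen \cite{BN}. They
found configurations of countably many particles that have no solution in which all
collisions are sticky. This does not obstruct Definition~\ref{D:ENT}: countably many
particles that ignore each other meet only at countably many times, and so form an
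entropy solution. Bianchini and Daneri \cite{BD} introduced a compact class of
dissipative solutions, in which the velocity need not be a function of the position,
and showed that generic data have a collision-free evolution. Cavalletti, Sedjro and
Westdickenberg \cite{CSW} constructed measure-valued solutions by a variational
scheme. These papers treat $f=0$. They leave open whether the passage to generalized
solutions can be avoided once strict stickiness is given up. We know of no
published example, with or without a smooth force, of data that have no entropy
solution.

\subsection{Main results}

Let $d=3$ and $A:=Df$. We define two scalar functions on $\R^3$ by
\begin{equation}\label{E:PQ}
 P:=\det\big(f,Af,A^2f\big),\qquad Q:=\det\big(f,Af,D^2f(f,f)\big).
\end{equation}

\begin{definition}[Twisting points]\label{D:TW}
A point $p\in\R^3$ is a \emph{twisting point} of $V$ if
\begin{equation}\label{E:TW}
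 |2P(p)+Q(p)|<\tfrac1{200}|P(p)|.
\end{equation}
\end{definition}

The constant has not been optimized. Given such a point, let $\gamma$ be the
trajectory that is at rest there:
\begin{equation}\label{E:GAMMA}
 \gamma''=f(\gamma),\qquad\gamma(0)=p,\qquad\gamma'(0)=0.
\end{equation}
It is even in time. It rises to $p$, and then falls back along the same curve. For
small $a>0$ and a probability density $m\in L^1(0,a)$, we call \emph{fountain} the
initial datum
\begin{equation}\label{E:DATA}
 \bar\varrho:=\int_0^a\delta_{\gamma(-\alpha)}\,m(\alpha)\dd\alpha,\qquad
 \bar v\big(\gamma(-\alpha)\big):=\gamma'(-\alpha).
\end{equation}
Without collisions, the particle with label $\alpha$ would be at $\gamma(t-\alpha)$ at
time $t$. This motion is an entropy solution until the first particle reaches $p$,
which happens at time
\[
 T_*:=\min\operatorname{spt}(m\dd\alpha)\in[0,a).
\]

\begin{theorem}[Nonexistence]\label{T:MAIN}
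Let $p$ be a twisting point of $V$. There is $a_0>0$ such that, for every
$a\in(0,a_0]$ and every probability density $m$ on $(0,a)$, the fountain
\eqref{E:DATA} has no entropy solution on $[0,T)$ for any $T>T_*$.
\end{theorem}

If $m\in C_c^\infty(0,a)$, then $\bar\varrho$ has a smooth density on a smooth arc, and
$\bar v$ extends to a field in $C_c^\infty(\R^3;\R^3)$. If $m\equiv1/a$, then $T_*=0$
and there is not even a local solution.

The hypothesis on $V$ is typically satisfied.

\begin{theorem}[Generic potentials]\label{T:GEN}
Suppose that $V$ has a critical point at which the eigenvalues of $D^2V$ are nonzero
and distinct. Suppose that, in an orthonormal eigenbasis, some derivative
$\partial_i\partial_j\partial_kV$ with indices not all equal is nonzero at that point.
Then $V$ has twisting points arbitrarily close to it.

In particular, among the potentials \eqref{E:V} that have a local minimum, those to
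which Theorem~\ref{T:MAIN} applies form an open and dense set in $C^k_{\rm loc}$, for
every $3\le k\le\infty$.
\end{theorem}

Theorem~\ref{T:MAIN} also rules out the convergence of approximations that are
consistent with \eqref{E:ENT}.

\begin{corollary}[Failure of approximations]\label{C:APP}
Consider a fountain as in Theorem~\ref{T:MAIN} and let $T_*<T<\infty$. Let
$\varrho^n_t$ be probability measures and $v^n$ velocity fields with
$\sup_{n,t}\int(|X|^2+|v^n|^3)\dd\varrho^n_t<\infty$. Assume that $(\varrho^n,v^n)$
satisfies \eqref{E:ENT} up to an error that tends to zero for each $S$ and $\varphi$.
Then no subsequence of $(\varrho^n,\varrho^nv^n)$ converges in distributions to a
distributional solution of \eqref{E:SYS}.

This applies to every sequence of sticky particle systems whose initial
distributions in phase space have uniformly bounded supports and converge weakly to
that of the fountain.
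\end{corollary}

Our data are singular measures, as permitted in \cite{BGSW}. We make no claim about
absolutely continuous data, about $d=2$, or about self-consistent forces. The proof
needs the force and does not apply to $V=0$. It also does not exclude distributional
solutions that violate \eqref{E:ENT}.

\subsection{The mechanism}

We describe the idea informally. After time $T_*$, the rising and the falling stream
would occupy the same arc for an interval of time. A single velocity field cannot
describe this, so the streams have to collide.

A particle that has been slowed down cannot follow the curve. Let $x$ be a coordinate
along the curve, increasing away from $p$, and let $y$ and $w$ be suitably scaled
coordinates in the normal and binormal directions. To leading order,
\[
 \ddot y=\lambda,\qquad\dot w=y\dot x,
\]
where $\lambda>0$ is proportional to the lost energy. Curvature pushes all slowed
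particles to the side $y>0$. Torsion then sends the rising ones to $w<0$ and the
falling ones to $w>0$. Thus a rising particle has to be deflected before it turns
around, but the falling particles that could deflect it have themselves been
deflected out of its way.

The difficulty is that a particle need not have a first collision. An entropy solution
might leave the curve through infinitely many small exchanges of momentum, and a
particle deflected on its way up does stay in $\{w<0\}$ for part of its way down.
Condition \eqref{E:TW} ensures that it leaves this region before it has regained its
former speed. Hence the fastest rising particles that are deflected have no collision
partners, which is a contradiction.

We carry out this argument in Eulerian form, with test functions that are convex in
the velocity. No regularity of the solution is needed. The general tools are classical:
invariant regions as in \cite{CCS}, and the relative entropy method \cite{Da,Di}.

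\subsection{Plan of the paper}

Section~\ref{S:P} introduces the test functions and the coordinates. In
Section~\ref{S:ON} we find an invariant region and show that the mass on the curve
cannot pass the point $p$. Section~\ref{S:OFF} is the core of the proof: it shows that
no mass off the curve is rising. In Section~\ref{S:NON} we deduce that no mass leaves
the curve at all, which proves Theorem~\ref{T:MAIN}. Section~\ref{S:EX} contains the
proofs of Theorem~\ref{T:GEN} and Corollary~\ref{C:APP}, and examples.

\section{Preliminaries}\label{S:P}

\subsection{Convex Test Functions}

Let $(\varrho,v)$ be an entropy solution on $[0,T)$, with $T<\infty$. For a function
$H(t,X,\xi)$ of time, position and velocity we write
\[
 \dot H:=\partial_tH+\xi\cdot\nabla_XH+f\cdot\nabla_\xi H,\qquad
 \av{H}_t:=\int H\big(t,X,v(t,X)\big)\dd\varrho_t(X).
\]
The quantity $\av H_0$ is computed from the initial data. Functions of $(t,X,\xi)$ are
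evaluated at $\xi=v(t,X)$ whenever we refer to the solution, and ``a.e.'' then refers
to the measure $\RR:=\varrho_t\dd t$.

\begin{lemma}[Convex test functions]\label{L:TEST}
Assume that $|X|+|\bar v|\le R$ holds $\bar\varrho$-a.e. Then $|X|+|v|\le R'$ a.e.,
where $R'$ depends only on $R$, $V$ and an upper bound for $T$. If $H$ is of class
$C^1$ and convex in $\xi$, then
\begin{equation}\label{E:TEST}
 \av H_{t_2}\le\av H_{t_1}+\int_{t_1}^{t_2}\av{\dot H}_t\dd t
\end{equation}
for all $t_1<t_2$ in a subset of $[0,T)$ of full measure that contains $0$.
\end{lemma}

\begin{proof}
Suppose first that $H$ has compact support in $X$, that $\nabla_\xi H$ is bounded, and
that $H$, $\partial_tH$, $\nabla_XH$ are $O(1+|\xi|)$. Let $\psi\in C_c^1([0,T))$ be
nonnegative, and let $\zeta_n$ be space-time mollifiers supported in positive times.
We use \eqref{E:ENT} with
\[
 S=H(t',X',\cdot),\qquad\varphi(t,X)=\psi(t)\,\zeta_n(t'-t,X'-X),
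\]
integrate in $(t',X')$, and let $n\to\infty$. We obtain
\[
 \int_0^T\big(\psi'\av H_t+\psi\av{\dot H}_t\big)\dd t+\psi(0)\av H_0\ge0,
\]
which gives \eqref{E:TEST}.

Let $h:=e^{-Ct}(1+|X|^2+|\xi|^2)^{1/2}-1-R$. It is convex in $\xi$, it is nonpositive
initially, and $\dot h\le0$ for large $C$, by \eqref{E:V}. Let $\beta$ be a convex,
Lipschitz $C^1$ function that vanishes exactly on $(-\infty,0]$. We apply
\eqref{E:TEST} to $\beta(h)$ multiplied by a cutoff in $X$ at distance $L$. The cutoff
produces an error $O(1/L)$, because of the moment bound. Letting $L\to\infty$ gives
$h\le0$ a.e., which is the first claim.

The growth conditions on $H$ can now be dropped. Indeed, on any ball a convex $C^1$
function agrees with a globally Lipschitz one, so \eqref{E:ENT} holds for all convex
$S\in C^1$.
\end{proof}

It is enough that $H$ be defined for $X$ near a compact set on which almost all
$\varrho_t$ are concentrated.

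\begin{remark}[Positive parts]\label{R:PLUS}
We will apply \eqref{E:TEST} to expressions that involve $h_+:=\max\{h,0\}$ and
$|h|=h_++(-h)_+$. The derivative of $h_+$ is understood to be
$\mathbf 1_{\{h>0\}}\dot h$. To justify this, replace each positive part by a convex
$C^1$ function $\beta_n$ that vanishes on $(-\infty,0]$, with
$\beta_n'\uparrow\mathbf 1_{(0,\infty)}$. In all our applications this preserves
convexity in $\xi$. The regularizations are then removed one at a time, starting with
the innermost, by dominated convergence.
\end{remark}

Gronwall's lemma gives the following \emph{invariance principle}, for $H$ convex in
$\xi$:
\begin{equation}\label{E:INV}
 H\ge0,\quad\av H_0=0,\quad\dot H\le CH\ \text{a.e.}
 \qquad\Longrightarrow\qquad H=0\ \text{a.e.}
\end{equation}
In particular, suppose that $h$ is convex in $\xi$, that $h\le0$ initially, and that
$\dot h\le0$ a.e.\ on $\{h>0\}$. Then $h\le0$ a.e.

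\subsection{Coordinates Along the Orbit}\label{SS:CO}

From here to the end of Section~\ref{S:NON}, $p$ is a twisting point and $V(p)=0$. We
assume that $(\varrho,v)$ is an entropy solution on $[0,T)$ with data \eqref{E:DATA}.
Since $T_*<a$, it suffices to consider $T\le a$. Unless stated otherwise, constants
depend only on $V$ and $p$, and $a$ is small in terms of them.

By Lemma~\ref{L:TEST} the force is bounded along the solution. We apply the invariance
principle to $|\xi|-C(a+t)$, then to $|X-p|-C(a+t)$, and to the energy
$\frac12|\xi|^2+V$, whose derivative vanishes. It follows that the solution takes its
values in
\begin{equation}\label{E:N}
 \mathscr N:=\Big\{(X,\xi)\colon|X-p|+|\xi|\le Ca,\ \ \tfrac12|\xi|^2+V(X)\le0\Big\}.
\end{equation}

Since $\gamma$ is even, it is a smooth function of $r=s^2/2$ near $r=0$; see \cite{W}.
Expanding \eqref{E:GAMMA}, with all coefficients evaluated at $p$, we find
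\begin{equation}\label{E:EXP}
 \gamma(s)=p+rf+\frac{r^2}6Af+\frac{r^3}{90}\Big(A^2f+3D^2f(f,f)\Big)+O(r^4).
\end{equation}
We extend this curve smoothly to $r<0$. Let $c(\ell)$ be its arclength parametrization,
with $c(0)=p$ and $\ell$ increasing in $r$. Put $g:=|f(p)|$ and $n:=f\times Af$ at $p$.
Both are nonzero because $P\ne0$. Hence the curvature $\kappa$ of $c$ is positive near
$p$, and the Frenet frame $(\mathsf T,\mathsf N,\mathsf B)$ and the torsion $\tau$ are
defined. At $p$ we have
\[
 \tau_0:=\tau(0)=\frac{P+3Q}{5|n|^2},\qquad
 \mathsf B\cdot A\mathsf N=\frac{gP}{|n|^2}.
\]
The first formula follows from \eqref{E:EXP}. For the second one, note that
$\mathsf B=n/|n|$ is orthogonal to $A\mathsf T$ and that $Af\cdot\mathsf N=|n|/g$. Thus
$P/|n|=\mathsf B\cdot A^2f=(|n|/g)\,\mathsf B\cdot A\mathsf N$.

Condition \eqref{E:TW} implies $|P+3Q|>4|P|$. Therefore $\tau_0\ne0$, and
\begin{equation}\label{E:MU}
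 \mu:=\frac{\mathsf B\cdot A\mathsf N+\tau_0g}{2\tau_0g}=\frac{3(2P+Q)}{2(P+3Q)}
 \quad\text{satisfies}\quad|\mu|<\frac1{400}.
\end{equation}

Near $p$ we write $X=c(\ell)+y\,\mathsf N(\ell)+z\,\mathsf B(\ell)$, and we define
\begin{equation}\label{E:XYW}
 x:=\frac1{\tau_0g}\int_0^\ell\tau,\qquad w:=-\frac z{2\tau_0g},\qquad
 J:=\frac{\xi\cdot\mathsf B+\tau y\dot\ell}{2\tau_0g}.
\end{equation}
Then $(x,y,w)$ are smooth coordinates near $p$. The functions $\dot x$, $\dot y$,
$\dot w$ and $J$ are \emph{linear} in $\xi$. We also set
\[
 b(x):=-2V(c(\ell))\Big(\frac{\mathrm dx}{\mathrm d\ell}\Big)^2,\qquad
 u(x):=\sqrt{b(x)}\ \text{ for }x\ge0,\qquad\Delta:=b(x)-\dot x^2.
\]
Here $b(0)=0$ and $b'(0)=2$. Along $\gamma$ we have $\dot x=-u(x)$ for $s<0$ and
$\dot x=u(x)$ for $s>0$. Thus $\Delta$ measures the loss of speed relative to $\gamma$.

\begin{lemma}[Equations of motion]\label{L:EQ}
Let $e:=|y|+|w|+|J|$. There is a smooth positive function $\kappa_1(x)$ such that on
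$\mathscr N$
\begin{align}
 \Delta&\ge-C(|y|+|w|),\label{E:DELTA}\\
 \dot w&=y\dot x-J,\label{E:W}\\
 \dot J&=\big(\mu+O(a)\big)y+O(|w|),\label{E:J}\\
 \ddot y&=\kappa_1(x)\Delta+O(e),\label{E:Y}\\
 \ddot x&=\tfrac12b'(x)+O\big(|\Delta|+|\dot y|+e\big)=1+O(a).\label{E:X}
\end{align}
\end{lemma}

\begin{proof}
We denote components in the Frenet frame by subscripts. The Frenet equations give
\begin{gather*}
 \xi_{\mathsf T}=(1-\kappa y)\dot\ell,\qquad
 \xi_{\mathsf N}=\dot y-\tau z\dot\ell,\qquad
 \xi_{\mathsf B}=\dot z+\tau y\dot\ell,\\
 \dot\xi_{\mathsf N}=f_{\mathsf N}-\kappa\dot\ell\,\xi_{\mathsf T}
   +\tau\dot\ell\,\xi_{\mathsf B},\qquad
 \dot\xi_{\mathsf B}=f_{\mathsf B}-\tau\dot\ell\,\xi_{\mathsf N}.
\end{gather*}
The formula for $\xi_{\mathsf B}$ gives \eqref{E:W}, and $\xi_{\mathsf T}^2\le-2V(X)$
gives \eqref{E:DELTA}. In particular $b(x)\ge-C(|y|+|w|)$, so
$(-\ell)_+\le C(|y|+|w|)$ on $\mathscr N$.

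Because $\gamma$ is a trajectory, the identities $f_{\mathsf B}=0$ and
$f_{\mathsf N}=-2\kappa V$ hold at $c(\ell)$ for $\ell\ge0$. For $\ell<0$ they hold, by
smoothness, up to an error $O(\ell^2)=O(a(|y|+|w|))$.

In the derivative of $J$ the terms $\tau\dot\ell\dot y$ cancel, and we get
\[
 2\tau_0g\,\dot J=f_{\mathsf B}+\tau^2z\dot\ell^2
   +y\big(\tau'\dot\ell^2+\tau\ddot\ell\big).
\]
Here $f_{\mathsf B}=(\mathsf B\cdot A\mathsf N+O(a))y+O(|z|)$, with the coefficient
taken at $p$. Moreover $\dot\ell=O(a)$ and $\ddot\ell=g+O(a)$. This proves
\eqref{E:J}. In the same way,
\[
 \ddot y=\kappa\big(-2V(c(\ell))-\dot\ell^2\big)+O(e),
\]
which is \eqref{E:Y} with $\kappa_1=\kappa\,(\mathrm dx/\mathrm d\ell)^{-2}$.

Finally, $\ddot x=f\cdot\nabla x+D^2x(\xi,\xi)$. Hence there are smooth functions
$q_0,q_1$ with
\[
 \ddot x=q_0(x)+q_1(x)\dot x^2+O(|\dot y|+e).
\]
Evaluating along $\gamma$ shows that $q_0+q_1b=b'/2$ for $x\ge0$. For $x<0$ this holds
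up to $O(|x|)=O(e)$. This gives \eqref{E:X}.
\end{proof}

\section{The Mass on the Curve}\label{S:ON}

\subsection{An Invariant Region}

The functions $y$, $w$, $J$ and $\dot y$ vanish on the initial data. We fix
$\eps:=1/200$.

\begin{proposition}[Invariant region]\label{P:CONE}
If $a$ is small, then almost everywhere
\begin{gather}
 |w|+|J|\le y\le\dot y\le C\sqrt y,\label{E:CONE}\\
 |\dot J|\le\eps y,\qquad|\ddot x-1|\le\eps,\qquad
 \Delta\ge-Cy,\qquad\ddot y\ge-Cy.\label{E:SMALL}
\end{gather}
\end{proposition}

\begin{proof}
By Lemma~\ref{L:EQ} there is $C_0\ge1$ such that $|\dot w|+|\dot J|\le C_0e$ and
$\ddot y\ge-C_0e$. Let $K(t):=2C_0(2-t/a)$, which lies in $[2C_0,4C_0]$. For small $a$
we have $K'+K^2+2C_0\le0$. Consider
\[
 h_1:=-y,\qquad h_2:=|w|+|J|-y,\qquad h_3:=Ky-\dot y,\qquad H:=\sum_i(h_i)_+.
\]
Then $y\ge-H$, $e\le2y+3H$ and $\dot y\ge Ky-H$. It follows that
\begin{align*}
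 \dot h_1&\le-Ky+H\le CH,\\
 \dot h_2&\le(2C_0-K)y+CH\le CH,\\
 \dot h_3&\le(K'+K^2+2C_0)y+CH\le(C/a)H\quad\text{where }h_3>0.
\end{align*}
By \eqref{E:INV}, $H=0$. This proves the first two inequalities of \eqref{E:CONE}.

The function $\dot y^2-Cy$ is convex in $\xi$. Its derivative $\dot y(2\ddot y-C)$ is
nonpositive for large $C$, and the third inequality follows.

The derivative of $|w|-2ty$ is at most $|y\dot x|+|J|-2y\le0$. Hence $|w|\le2ay$. Now
\eqref{E:SMALL} follows from Lemma~\ref{L:EQ} and \eqref{E:MU}.
\end{proof}

Thus the mass in $\{y=0\}$ lies on the curve, has $x\ge0$, and moves tangentially. We
call $\{y>0\}$ the region \emph{off the curve}.

We fix a smooth nonincreasing function $\chi$, equal to $1$ on $(-\infty,1/2]$ and to
$0$ on $[1,\infty)$, and write $\chi_\delta(r):=\chi(r/\delta)$. The flux of mass away
from the curve is described by the nonnegative measures
\begin{equation}\label{E:FLUX}
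 \Phi_\delta:=-\chi_\delta'(y)\,\dot y\,\RR.
\end{equation}
They are concentrated on $\{\delta/2\le y\le\delta\}$. Their total mass is at most one,
by \eqref{E:TEST} with $H=\chi_\delta(y)$.

\subsection{No Mass Turns Around on the Curve}

\begin{proposition}[The mass on the curve]\label{P:ON}
We have $x>0$ and $\dot x=-u(x)$ a.e.\ on $\{y=0\}$. Moreover,
\begin{equation}\label{E:LOSS}
 \varrho_t(\{y=0\})\le\int_t^am(\alpha)\dd\alpha\qquad\text{for a.e.\ }t\in(0,T).
\end{equation}
\end{proposition}

\begin{proof}
We use \eqref{E:TEST} with $H=-\dot y\,\chi_\delta(y)$, which is linear in $\xi$. Since
$\dot y\le C\sqrt y$, we obtain
\[
 \int\ddot y\,\chi_\delta(y)\dd\RR\le C\sqrt\delta+\int\dot y\dd\Phi_\delta
 \le C\sqrt\delta.
\]
On $\{y=0\}$ we have $\ddot y=\kappa_1\Delta\ge0$. Letting $\delta\to0$ shows that
$\Delta=0$ a.e.\ on this set. There, $(X,v)=(\gamma(s),\gamma'(s))$ for a unique small
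$s$. Let $\nu_t$ be the image of $\varrho_t|_{\{y=0\}}$ under the label
$\alpha:=t-s$. Then $\nu_0=m\dd\alpha$.

We claim that $\nu_t$ is nonincreasing in $t$. Let $\phi$ be a polynomial that is
positive on $[-1,1]$. Along $\gamma$, the quantity $s^2$ is a smooth function of $x$,
and $s$ is the product of $\dot x$ and a smooth function of $x$. Separating even and odd
powers of $s$, we find a smooth function
\[
 G=\phi_0(t,x)+\phi_1(t,x)\,\dot x\qquad\text{with}\qquad
 G\big(t,\gamma(s),\gamma'(s)\big)=\phi(t-s).
\]
In particular $\dot G=0$ a.e.\ on $\{y=0\}$. If $\dot x^2\le b(x)$, then $G$ is a convex
combination of two values of $\phi$, so it is positive. By compactness and
$\Delta\ge-Cy$, we have $G\ge0$ a.e.\ on $\{y\le\delta\}$ when $\delta$ is small. The
derivative of $G\chi_\delta(y)$ is therefore at most $\dot G\chi_\delta(y)$. Letting
$\delta\to0$ in \eqref{E:TEST}, we get
$\int\phi\dd\nu_{t_2}\le\int\phi\dd\nu_{t_1}$. We use countably many $\phi$ and
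$\delta$, and conclude that on a set of times of full measure
\[
 \nu_t=m_t\dd\alpha,\qquad m_{t_2}\le m_{t_1}\le m\quad\text{for }t_1<t_2.
\]

For $s>0$, the labels $t-s$ and $t+s$ correspond to the same point and to opposite,
nonzero velocities. But $v$ is a function of the position. Hence the measures
$m_t(t-s)\dd s$ and $m_t(t+s)\dd s$ on $(0,\infty)$ are mutually singular, that is,
$m_t(t-s)\,m_t(t+s)=0$ for a.e.\ $s$. By monotonicity, for a.e.\ $t'$ we get
\[
 \int_0^{t'}\!\!\int_0^\infty m_{t'}(t-s)\,m_{t'}(t+s)\dd s\dd t=0.
\]
The pairs $(t-s,t+s)$ cover the triangle $0<\alpha<\alpha'<t'$. Therefore $m_{t'}=0$
a.e.\ on $(0,t')$. This gives \eqref{E:LOSS}, and it shows that $s<0$ a.e.\ on
$\{y=0\}$.
\end{proof}

For $x>0$, let $v_-(x)$ be the velocity of $\gamma$ when it passes $x$ on its way up.
We measure the distance from the rising stream by
\begin{equation}\label{E:D}
 D:=|\xi-v_-(x)|^2+y^2+w^2.
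\end{equation}
This function is convex in $\xi$. It vanishes initially, and it vanishes a.e.\ on
$\{y=0\}$ by Proposition~\ref{P:ON}.

The five functions $\xi-v_-(x)$, $y$, $w$, together with $x$, are coordinates on phase
space for $x>0$. Their common zero set is a trajectory, so their derivatives vanish on
it. Consequently, for every $x_0>0$,
\begin{equation}\label{E:DDOT}
 |\dot D|\le C(x_0)\,D\qquad\text{on }\mathscr N\cap\{x\ge x_0\}.
\end{equation}

\section{The Mass off the Curve}\label{S:OFF}

This section is devoted to the following statement.

\begin{proposition}[No rising mass off the curve]\label{P:OFF}
We have $\dot x\ge0$ a.e.\ on $\{y>0\}$.
\end{proposition}

We argue by contradiction and assume that
\begin{equation}\label{E:U}
 U:=\operatorname*{ess\,sup}_{\{y>0\}}\,(-\dot x)_+>0.
\end{equation}
Note that $U\le Ca$. Off the curve we write $j:=J/y$, so that
\begin{equation}\label{E:WJ}
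 \dot w=y(\dot x-j).
\end{equation}

\subsection{Velocity Bounds}

For $r\ge-U$ let
\[
 k(r):=\frac1{2\big(r+\frac{11}{10}U\big)}.
\]
We extend $k$ affinely to a convex $C^1$ function on $\R$.

\begin{lemma}\label{L:JK}
Almost everywhere on $\{y>0\}$ we have
\begin{equation}\label{E:JK}
 |j|\le2\eps(\dot x+U),\qquad\dot y\ge k(\dot x)\,y.
\end{equation}
\end{lemma}

\begin{proof}
The function $h:=|J|-2\eps y(\dot x+U)$ is convex in $\xi$ and vanishes on $\{y=0\}$.
On $\{y>0\}$, \eqref{E:SMALL} and \eqref{E:U} give
\[
 \dot h\le\eps y-2\eps y\ddot x-2\eps\dot y(\dot x+U)\le0.
\]
The function $\tilde h:=y_+k(\dot x)-\dot y$ is also convex in $\xi$ and vanishes on
$\{y=0\}$. Where it is positive, we have $y>0$, $\dot y<ky$ and $k'=-2k^2$. There,
\[
 \dot{\tilde h}=\dot yk+yk'\ddot x-\ddot y\le y\big(k^2-2(1-\eps)k^2+C\big)\le0,
\]
because $k\ge1/(Ca)$ and $a$ is small. Both claims follow from \eqref{E:INV}.
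\end{proof}

\begin{lemma}[Sorting by torsion]\label{L:SORT}
Almost everywhere on $\{y>0\}$,
\begin{equation}\label{E:SORT}
 w>0\ \Longrightarrow\ \dot x\ge-\tfrac1{10}U,\qquad\qquad
 w\le0\ \Longrightarrow\ \dot x\le\tfrac45U.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:WJ} and \eqref{E:JK}, off the curve we have
\begin{equation}\label{E:SIGN}
 \dot x\le-\tfrac1{10}U\ \Longrightarrow\ \dot w<0,\qquad\qquad
 \dot x\ge\tfrac1{10}U\ \Longrightarrow\ \dot w>0.
\end{equation}
Recall also that $w\ne0$ implies $y>0$. Hence the function
$(-\dot x-\frac1{10}U)_+\,(1-\chi_\delta(w))$ has a nonpositive derivative. It vanishes
a.e.\ for every $\delta>0$, which proves the first implication.

We have $\dot w=0$ a.e.\ on $\{w=0\}$. Indeed, $\varrho$ is a superposition of integral
curves of $v$ \cite[Theorem~8.2.1]{AGS}, and the derivative of a Lipschitz function of
time vanishes a.e.\ on its zero set. By \eqref{E:SIGN}, the second implication holds on
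$\{w=0\}$.

It remains to consider $\{w<0\}$. Let
\[
 \Psi(r):=\tfrac25\big(r+\tfrac{11}{10}U\big)\big(\tfrac45U-r\big)
 \qquad\text{for }r\le\tfrac45U,
\]
extended affinely, with slope $-\frac{19}{25}U$, to a concave $C^1$ function on $\R$.
It is positive on $[-U,\frac45U)$ and negative on $(\frac45U,\infty)$. Also
$|\Psi'|\le U$ on $[-U,\infty)$. A direct computation gives
\[
 r+\Psi'(r)+k(r)\Psi(r)_+=
 \begin{cases}
  \frac1{25}U&\text{if }-U\le r\le\frac45U,\\[2pt]
  r-\frac{19}{25}U&\text{if }r\ge\frac45U.
 \end{cases}
\]
In both cases this is at least $(r+2U)/100=2\eps(r+2U)$. Using \eqref{E:JK} and
$|\ddot x-1|\le\eps$, we obtain
\begin{equation}\label{E:BARRIER}
 \dot x-j+\Psi'(\dot x)\,\ddot x+k(\dot x)\Psi(\dot x)_+\ge0
 \qquad\text{a.e.\ on }\{y>0\}.
\end{equation}

For $\eta,\delta>0$ consider the functions
\[
 h:=\frac{-w}{y+\eta}-\Psi(\dot x),\qquad H:=h_+\,\big(1-\chi_\delta(-w)\big),
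\]
which are convex in $\xi$. Put $q:=y/(y+\eta)$. On $\{h>0,\ w<0\}$ we have
$-w/(y+\eta)\ge\Psi_+$ and $\dot y/(y+\eta)\ge qk$. By \eqref{E:BARRIER}, on this set
\[
 \dot h=-q(\dot x-j)+\frac{w\dot y}{(y+\eta)^2}-\Psi'\ddot x
 \le-(1-q)\Psi'\ddot x\le C(1-q).
\]
The derivative of the factor $1-\chi_\delta(-w)$ can be positive only where
$-\delta\le w<0$ and $\dot w<0$. By \eqref{E:SIGN}, $\dot x$ then lies in
$[-U,\frac1{10}U]$, where $\Psi$ has a positive minimum $\Psi_{\min}$. If
$\delta<\eta\Psi_{\min}$, then $h<0$ at these points. Therefore
\[
 \av H_t\le C\int_{\{y>0\}}\frac\eta{y+\eta}\dd\RR\qquad\text{for a.e.\ }t.
\]
On $\{w<0\}$ we have $h_+\ge(-\Psi)_+$. Letting $\delta\to0$ and then $\eta\to0$, we
find that $\Psi(\dot x)\ge0$ a.e.\ on $\{w<0\}$. This means $\dot x\le\frac45U$.
\end{proof}

\subsection{Separation of the Two Streams}

We define $0<x_1<x_2$ by
\[
 u(x_1)=\tfrac{17}{20}U,\qquad u(x_2)=\tfrac9{10}U.
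\]
By Lemma~\ref{L:SORT}, mass beyond $x_1$ that moves in the wrong direction for its side
is much slower than the orbit. It therefore moves quickly away from the curve. The
next lemma uses this to exclude such mass near the curve. In the rest of this section,
constants may depend on $U$; no further smallness of $a$ will be tied to them.

\begin{lemma}[Separation]\label{L:SEP}
There is $y_0>0$ such that, a.e.\ on $\{x\ge x_2,\ y\le y_0\}$,
\begin{equation}\label{E:SEP}
 w>0\ \Longrightarrow\ \dot x>0\text{ and }\dot w>0,\qquad\qquad
 w\le0\ \Longrightarrow\ \dot x<0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega(x)\ge0$ be smooth, equal to $1$ for $x\le x_1$ and to $0$ for $x\ge x_2$.
For parameters $N,\delta,\eta>0$ we set
\begin{gather*}
 j_\eta:=\frac J{y+\eta},\qquad\sigma:=1-2\chi_\delta(w),\\
 h:=\tfrac15U+|j_\eta|-\sigma\,(\dot x-j_\eta)-N\dot y-\omega(x).
\end{gather*}
The function $h$ is convex in $\xi$. Initially, and a.e.\ on $\{y=0\}$ by
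Proposition~\ref{P:ON}, it equals $\frac15U-u(x)-\omega(x)<0$. The first three terms of
$h$ are $O(a)$ with a constant independent of $U$, so their sum is less than one. Hence
\begin{equation}\label{E:HPOS}
 x>x_1\quad\text{and}\quad0<y\le\dot y\le1/N\qquad\text{a.e.\ on }\{h>0\}.
\end{equation}
On this set we compute
\[
 \dot h=(\operatorname{sign}j_\eta+\sigma)\frac{\dot J-j_\eta\dot y}{y+\eta}
  -\sigma\ddot x-\omega'\dot x-N\ddot y-\sigma'(w)\,y(\dot x-j)(\dot x-j_\eta).
\]
The first term is at most $2\eps$, since $|\sigma|\le1$ implies
$(\operatorname{sign}j_\eta+\sigma)j_\eta\ge0$. The last term is at most
$C\eta/\delta$, since $0\le\sigma'\le C/\delta$ and $y|j-j_\eta|\le\eta|j|$. Thus
\begin{equation}\label{E:HDOT}
 \dot h\le C_1-N\ddot y+C\eta/\delta,
\end{equation}
with $C_1$ independent of $N$, $\delta$ and $\eta$.

We claim that $|\dot x|\le\frac45U$ a.e.\ where $h>0$ and $w\notin(0,\delta)$.
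\begin{itemize}
\item If $w\le0$, then $\sigma=-1$ and $\dot x>-\frac15U-2|j|$. By \eqref{E:JK} this
gives $\dot x>-\frac14U$. Lemma~\ref{L:SORT} gives $\dot x\le\frac45U$.
\item If $w\ge\delta$, then $\sigma=1$ and $\dot x<\frac15U+2|j|$. By \eqref{E:JK} this
gives $\dot x<\frac14U$. Lemma~\ref{L:SORT} gives $\dot x\ge-\frac1{10}U$.
\end{itemize}
At these points $\Delta\ge u(x_1)^2-(\frac45U)^2\ge\frac1{20}U^2$. By \eqref{E:Y} and
\eqref{E:HPOS},
\[
 N\ddot y\ge\tfrac1{20}NU^2\min\kappa_1-C.
\]
We fix $N$ so large that the right-hand side exceeds $C_1$. On the remaining set
$\{h>0,\ 0<w<\delta\}$ we use $-N\ddot y\le CNy\le C$. Then \eqref{E:TEST} and
\eqref{E:HDOT} yield
\[
 \av{h_+}_t\le C\eta/\delta+C\,\RR(\{0<w<\delta\})\qquad\text{for a.e.\ }t.
\]

Let $\eta\to0$ and then $\delta\to0$. The function $\sigma$ tends to $\sigma_0$, which
equals $1$ for $w>0$ and $-1$ for $w\le0$. We obtain
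\[
 \sigma_0(\dot x-j)\ge|j|+\tfrac15U-N\dot y\qquad\text{a.e.\ on }\{x\ge x_2,\ y>0\}.
\]
By \eqref{E:CONE} we can choose $y_0$ such that $N\dot y\le\frac1{10}U$ for $y\le y_0$.
Then both $\sigma_0\dot x$ and $\sigma_0\dot w$ are positive for $x\ge x_2$ and
$0<y\le y_0$. On $\{y=0\}$ the claim follows from Proposition~\ref{P:ON}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:OFF}]
Let $\phi(x)$ be smooth and nondecreasing, and let it vanish exactly for $x\le x_2$.
With $D$ from \eqref{E:D}, consider
\[
 H:=D\,\phi(x)\,\chi_{y_0}(y)\,\chi_\delta(w).
\]
It is convex in $\xi$ and vanishes initially. The terms of $\dot H$ in which
$\chi_{y_0}$ or $\chi_\delta$ is differentiated are nonpositive, because of
$\dot y\ge0$ and \eqref{E:SEP}. The term containing $\phi'\dot x$ is nonpositive on
$\{w\le0\}$, again by \eqref{E:SEP}. Together with \eqref{E:DDOT}, this gives
\[
 \dot H\le CH+C\,\mathbf 1_{\{0<w<\delta\}},
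\]
with $C$ independent of $\delta$. We apply Gronwall's lemma and let $\delta\to0$. It
follows that $D=0$, and hence $y=0$, a.e.\ on $\{x>x_2,\ y\le y_0/2,\ w\le0\}$. So the
mass with $x>x_2$ and $0<y\le y_0/2$ has $w>0$, and \eqref{E:SEP} gives
\begin{equation}\label{E:FALL}
 \dot x>0\qquad\text{a.e.\ on }\{x>x_2,\ 0<y\le y_0/2\}.
\end{equation}
For $x\le x_2$ we have instead $\dot x^2\le(\frac9{10}U)^2+Cy$, by \eqref{E:SMALL}.
Hence $\dot x>-\frac{19}{20}U$ a.e.\ on $\{0<y\le\delta\}$, for all small $\delta$.

It follows that $(-\dot x-\frac{19}{20}U)_+\,(1-\chi_\delta(y))$ has a nonpositive
derivative, and so it vanishes a.e. Letting $\delta\to0$ gives
$\dot x\ge-\frac{19}{20}U$ a.e.\ on $\{y>0\}$. This contradicts \eqref{E:U}.
\end{proof}

\section{Nonexistence of Entropy Solutions}\label{S:NON}

The mass on the curve is rising, and the mass off the curve is not. We first deduce
that mass can pass from one set to the other only at the point $p$.

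\begin{lemma}[No flux away from the tip]\label{L:TIP}
For every $x_0>0$ we have $\Phi_\delta(\{x\ge x_0\})\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Let $\phi(x)\ge0$ be smooth, equal to $0$ for $x\le x_0/2$ and to $1$ for $x\ge x_0$. We
apply \eqref{E:TEST} to $H=D\phi(x)\chi_\delta(y)$, which is nonnegative and vanishes
initially. By \eqref{E:DDOT},
\[
 \int D\phi\dd\Phi_\delta\le C(x_0)\int_{\{x\ge x_0/2\}}D\,\chi_\delta(y)\dd\RR.
\]
The right-hand side tends to zero, because $D=0$ a.e.\ on $\{y=0\}$. By
Proposition~\ref{P:OFF}, the measure $\Phi_\delta$ is concentrated on $\{\dot x\ge0\}$.
Since $D$ is bounded away from zero on $\mathscr N\cap\{\dot x\ge0,\ x\ge x_0\}$, the
claim follows.
\end{proof}

Mass that starts from rest at $p$ forms an expanding flow, so it has no reason to leave
the curve. We now make this precise.

\begin{proof}[Proof of Theorem~\ref{T:MAIN}]
Suppose that there is an entropy solution on $[0,T)$, with $T_*<T\le a$. For
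$\eta\in(0,1)$ let
\[
 u_\eta(x):=\sqrt{b(x)_++\eta^2},\qquad h:=\big(u_\eta(x)-\dot x\big)_++y+\dot y.
\]
The function $h$ is convex in $\xi$. We claim that
\begin{equation}\label{E:FINAL}
 \dot h\le Ch\qquad\text{a.e.\ on }\{y>0\},
\end{equation}
with $C$ independent of $\eta$.

Since $\dot x\ge0$ off the curve, we have $\Delta\le u_\eta^2-\dot x^2\le Ch$. Together
with $\Delta\ge-Cy$, this gives $|\Delta|\le Ch$. By \eqref{E:Y}, the derivative of
$y+\dot y$ is at most $Ch$. Where $\dot x<u_\eta$ and $x>0$, the derivative of
$u_\eta-\dot x$ is
\[
 \frac{b'(x)}2\,\frac{\dot x}{u_\eta}-\ddot x\le\frac{b'(x)}2-\ddot x\le Ch,
\]
by \eqref{E:X}. Where $x\le0$, it is $-\ddot x<0$. This proves \eqref{E:FINAL}.

We apply \eqref{E:TEST} and Gronwall's lemma to $H=h\,(1-\chi_\delta(y))$. For a.e.\ $t$
and every small $x_0>0$ we obtain
\[
 \av H_t\le C\int h\dd\Phi_\delta
 \le C\Big(u_\eta(x_0)+\sqrt\delta+\Phi_\delta(\{x\ge x_0\})\Big).
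\]
We let $\delta\to0$, using Lemma~\ref{L:TIP}, then $x_0\to0$, and finally $\eta\to0$.
Since $h\ge y$, we find that $\av y_t=0$. Thus $\varrho_t(\{y=0\})=1$ for a.e.\ $t<T$.

On the other hand, $\int_t^am\dd\alpha<1$ for every $t>T_*$. This contradicts
\eqref{E:LOSS}.
\end{proof}

\section{Generic Potentials, Approximations, and Examples}\label{S:EX}

\begin{proof}[Proof of Theorem~\ref{T:GEN}]
We place the critical point at the origin and choose orthonormal coordinates in which
$A(0)=\operatorname{diag}(a_1,a_2,a_3)$. By the assumption on the third derivatives, we
can order the coordinates so that the quadratic form
$q(\zeta):=D^2f_3(0)(\zeta,\zeta)$ does not vanish identically on $\{\zeta_3=0\}$. Fix
$\zeta_1,\zeta_2\ne0$ with $q_0:=q(\zeta_1,\zeta_2,0)\ne0$.

The map $f$ is a diffeomorphism near the origin. For small $r>0$ and $|\theta|\le1$,
consider the point at which $f=r(\zeta_1,\zeta_2,\theta)$. There,
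\begin{align*}
 P&=r^3\Big((a_2-a_1)(a_3-a_1)(a_3-a_2)\,\zeta_1\zeta_2\,\theta+O(r)\Big),\\
 Q&=r^4\Big((a_2-a_1)\,\zeta_1\zeta_2\,q_0+O(r+|\theta|)\Big).
\end{align*}
By the intermediate value theorem, $2P+Q=0$ for some $\theta=O(r)$. If $r$ is small,
then $Q\ne0$ at this point, and hence $P\ne0$. So \eqref{E:TW} holds.

The existence of a twisting point is an open condition in $C^3_{\rm loc}$. For density,
let $V$ have a local minimum. We add a small, compactly supported function that agrees
near the minimum with a positive definite quadratic form plus a cubic form. These forms
can be chosen so that the hypotheses of the first part hold.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:APP}]
Suppose that a subsequence converges to a distributional solution
$(\varrho,\varrho v)$. The images of $\varrho^n_t\dd t$ under
$(t,X)\mapsto(t,X,v^n)$ are tight. Along a further subsequence they converge to a
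measure $\pi_{t,X}(\mathrm d\xi)\,\varrho_t(\mathrm dX)\dd t$, where $\pi_{t,X}$ is a
probability measure with barycenter $v(t,X)$. Let $\Sigma(t,X)$ be its covariance
matrix.

By the moment bound, functions of quadratic growth in $\xi$ pass to the limit. The limit
therefore satisfies the momentum equation with the flux
$\varrho(v\otimes v+\Sigma)$. Since it also satisfies \eqref{E:SYS}, we have
$\nabla\cdot(\varrho\Sigma)=0$. We test this identity with $\psi(t)\,X\chi(|X|/L)$ and
let $L\to\infty$. This gives $\operatorname{tr}\Sigma=0$, so
$\pi_{t,X}=\delta_{v(t,X)}$ a.e. But then \eqref{E:ENT} passes to the limit, and
$(\varrho,v)$ is an entropy solution. This contradicts Theorem~\ref{T:MAIN}.

Sticky particle systems are entropy solutions for their own initial data, and they
satisfy the moment bound by Lemma~\ref{L:TEST}. This proves the last statement.
\end{proof}

\begin{example}[A harmonic potential]
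Let $V$ agree near the origin with the harmonic polynomial
\[
 V(X)=(X_1^2-X_2^2)X_3-X_1X_2-X_2X_3-X_1.
\]
At the origin $f=e_1$, $Af=e_2$, $A^2f=e_1+e_3$ and $D^2f(f,f)=-2e_3$. Hence $P=1$ and
$Q=-2$, and the origin is a twisting point. Nonexistence thus occurs for test dust in a
static gravitational or electric field, in a region free of sources.
\end{example}

\begin{example}[Weak forces]
If $V$ is replaced by $\lambda V$ with $\lambda\ne0$, then both $P$ and $Q$ are
multiplied by $\lambda^6$. The twisting points do not change. After cutting off the
previous example, we obtain potentials with fixed compact support that are arbitrarily
small in $C^\infty$ and to which Theorem~\ref{T:MAIN} applies.
\end{example}

\begin{example}[Higher dimensions]
Let $d>3$ and write $X=(X',X'')\in\R^3\times\R^{d-3}$. Let $V$ depend only on $X'$, and
place the fountain in $\{X''=0\}$. By \eqref{E:INV} with $H=|X''|^2+|\xi''|^2$, every
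entropy solution stays in this subspace and is tangent to it. Theorem~\ref{T:MAIN}
therefore gives nonexistence in every dimension $d\ge3$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli, and G.~Savar\'e, \emph{Gradient flows in metric
spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BD} S.~Bianchini and S.~Daneri, \emph{On the sticky particle solutions to the
multi-dimensional pressureless Euler equations}, J. Differential Equations
\textbf{368} (2023).

\bibitem{Bo} F.~Bouchut, \emph{On zero pressure gas dynamics}, in: Advances in kinetic
theory and computing, World Scientific, 1994.

\bibitem{BJ} F.~Bouchut and F.~James, \emph{Duality solutions for pressureless gases,
monotone scalar conservation laws, and uniqueness}, Comm. Partial Differential
Equations \textbf{24} (1999).

\bibitem{BGSW} Y.~Brenier, W.~Gangbo, G.~Savar\'e, and M.~Westdickenberg, \emph{Sticky
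particle dynamics with interactions}, J. Math. Pures Appl. \textbf{99} (2013);
arXiv:1201.2350.

\bibitem{BG} Y.~Brenier and E.~Grenier, \emph{Sticky particles and scalar conservation
laws}, SIAM J. Numer. Anal. \textbf{35} (1998).

\bibitem{BN} A.~Bressan and T.~Nguyen, \emph{Non-existence and non-uniqueness for
multidimensional sticky particle systems}, Kinet. Relat. Models \textbf{7} (2014).

\bibitem{CSW} F.~Cavalletti, M.~Sedjro, and M.~Westdickenberg, \emph{A variational time
discretization for compressible Euler equations}, Trans. Amer. Math. Soc. \textbf{371}
(2019); arXiv:1411.1012.

\bibitem{CCS} K.~N.~Chueh, C.~C.~Conley, and J.~A.~Smoller, \emph{Positively invariant
regions for systems of nonlinear diffusion equations}, Indiana Univ. Math. J.
\textbf{26} (1977).

\bibitem{Da} C.~M.~Dafermos, \emph{The second law of thermodynamics and stability},
Arch. Rational Mech. Anal. \textbf{70} (1979).

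\bibitem{Di} R.~J.~DiPerna, \emph{Uniqueness of solutions to hyperbolic conservation
laws}, Indiana Univ. Math. J. \textbf{28} (1979).

\bibitem{ERS} W.~E, Yu.~G.~Rykov, and Ya.~G.~Sinai, \emph{Generalized variational
principles, global weak solutions and behavior with random initial data for systems of
conservation laws arising in adhesion particle dynamics}, Comm. Math. Phys.
\textbf{177} (1996).

\bibitem{HK} R.~Hynd and H.~K.~Kim, \emph{Uniqueness of pressureless flow},
arXiv:2610.11927.

\bibitem{LT} T.~M.~Leslie and C.~Tan, \emph{Entropic solutions to the 1D pressureless
Euler system with nonlocal interactions}, arXiv:2606.04785.

\bibitem{NS} L.~Natile and G.~Savar\'e, \emph{A Wasserstein approach to the
one-dimensional sticky particle system}, SIAM J. Math. Anal. \textbf{41} (2009).

\bibitem{W} H.~Whitney, \emph{Differentiable even functions}, Duke Math. J.
\textbf{10} (1943).

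\bibitem{Z} Ya.~B.~Zeldovich, \emph{Gravitational instability: an approximate theory
for large density perturbations}, Astron. Astrophys. \textbf{5} (1970).

\end{thebibliography}

\end{document}
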